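# Modulation groups of Braverman–Kazhdan spaces: Heisenberg, minimal, or dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Getz et al. introduced modulation groups and computed them for vector spaces and for quadric cones in an even number of variables. We treat the horospherical variety attached to any maximal parabolic subgroup of a split, simple, simply connected group, over any local field of characteristic zero. The answer depends on one integer $d$. For $d=1$ one obtains the Heisenberg representation, and for $d=2$ a minimal representation of type $D_n$, $E_6$ or $E_7$. For $d\ge3$ the modulation group is dense in the full unitary group of the $L^2$-space ($d$ odd) or in the full orthogonal group of a real form of it ($d$ even). It then has no compatible locally compact topology.

## 1. Introduction

### 1.1 Setting

Let $F$ be a local field of characteristic zero and $\psi$ a nontrivial additive character. Let $G$ be split, simple and simply connected. Let $P$ be a maximal parabolic subgroup, $\varpi$ its fundamental weight, and $V$ the irreducible representation of highest weight $\varpi$.

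Let $X\subset V$ and $Y\subset V^*$ be the $G(F)$-orbits of highest weight vectors. They are cones, and $X\cup\{0\}$ is the set of $F$-points of the horospherical variety $X_P$ of [G+, §5]. Braverman and Kazhdan [BK] constructed a unitary Fourier transform $\mathcal F:L^2(X)\to L^2(Y)$, recalled in §2. For $F$-valued functions $p$ on $X$ and $q$ on $Y$, define operators on $L^2(X)$ by
$$M(p)=\psi(p),\qquad N(q)=\mathcal F^{-1}\psi(q)\,\mathcal F .$$

The group $H=G(F)\times F^\times$ acts on $V$, with $F^\times$ acting by scalars, and dually on $V^*$. Write $R$ for the resulting unitary representations on $L^2(X)$ and $L^2(Y)$. They extend to the group $\bar H$ of $F$-points of the image of $G\times\mathbb G_m$ in $\mathrm{GL}(V)$. The image of $H$ has finite index in $\bar H$.

Fix a symmetric or alternating isomorphism $\iota:V\to V^*$ that carries $X$ onto $Y$ and normalizes $\bar H$. If $P$ is self-associate, as in [G+], take $\iota$ to be $G$-equivariant. Otherwise take the contravariant form. Put $\mathcal F_Xf=(\mathcal Ff)\circ\iota$, scaled by a positive constant so that it is unitary. The **modulation group** and its **elementary subgroup** are
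$$\Psi=\langle M(V^*),R(\bar H),\mathcal F_X\rangle,\qquad E=\langle M(V^*),N(V)\rangle\subset\Psi .$$
The group $E$ is unchanged if $\mathcal F$ is multiplied by a scalar or a dilation. It is also unaffected by the optional twisting character of [G+], which we take to be trivial.

Decompose the nilradical of the dual parabolic as $\hat{\mathfrak u}=\bigoplus_i L_i$. Here $L_i$ is an irreducible module of dimension $2s_i+1$ for the principal $\mathrm{SL}_2$ of the dual Levi subgroup, and the central cocharacter $\varpi$ acts on $L_i$ with weight $\ell_i\ge1$. Set
$$d=\sum_i\ell_i .$$

### 1.2 Known results

Theorems 1.2 and 1.3 of [G+] compute the modulation group in three cases:

- a vector space with linear modulations (the Heisenberg representation);
- a vector space with quadratic modulations (the Weil representation);
- an even quadric cone, with $F\neq\mathbb C$ (the minimal representation of an orthogonal group).

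The last case rests on [KM, GK], and Slipper [Sl] gives a $D$-module version of it. In [G+, §3.5] the authors leave open whether modulation groups are always Lie groups or locally compact totally disconnected groups.

Models of minimal representations on the cones in Theorem A(2) below are known [MS, SW], and their classical counterpart is in [FL]. For $p$-adic $E_7$, Gan and Gurevich [GG] relate the action of a Weyl element to $\mathcal F$. For $F=\mathbb R$ and $G$ not of type $E$ or $F$, Hsu [H] shows that the infinitesimal generators of $N(V)$ are differential operators of order $d$. Together with the coordinates, they generate all algebraic differential operators on $X_P$. That result concerns an associative algebra and does not determine the group.

### 1.3 New results

Let $Cf(x)=\overline{f(-x)}$, and let $L^2(X)^C$ be the real Hilbert space of $C$-fixed vectors. Groups of operators carry the strong operator topology.

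**Theorem A.**

1. If $d=1$, then $X=V\setminus\{0\}$ and $E$ is the image of the Heisenberg group.
2. If $d=2$, then $E$ has finite index in $\Psi$, and $E=\pi(G^+(F))$. Here $G^+$ is the split simply connected group in the table, and $\pi$ is a continuous irreducible unitary representation. It is minimal in the sense that the abelian unipotent radical $V^*$ acts through $M$, so its spectrum is the smallest nonzero orbit, with multiplicity one.
3. If $d\geq3$ is odd, then $E$ and $\Psi$ are dense in the unitary group $\mathrm U(L^2(X))$. If $d\ge4$ is even, then both have closure the orthogonal group $\mathrm O(L^2(X)^C)$.

Up to diagram automorphisms, the simply laced cases with $d=2$ are the following. The last three columns are used in §6.

| $G$ | $V$ | $G^+$ | $\kappa$ | $2\nu$ | $\dim L_i$ |
|---|---|---|---|---|---|
| $\mathrm{SL}_n$, $n\ge4$ | $\Lambda^2F^n$ | $D_n$ | $n$ | $4$ | $n-1,\ n-3$ |
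| $\mathrm{Spin}_{2n}$, $n\ge4$ | $F^{2n}$ | $D_{n+1}$ | $2n-2$ | $2n-2$ | $2n-3,\ 1$ |
| $\mathrm{Spin}_{10}$ | half-spin | $E_6$ | $8$ | $6$ | $7,\ 3$ |
| $E_6$ | $F^{27}$ | $E_7$ | $12$ | $8$ | $11,\ 5$ |

The only other cases with $d=2$ are the spin representations of $\mathrm{Spin}_7$ and $\mathrm{Spin}_9$. They give the same $X$ and $\mathcal F$ as the half-spin representations of $\mathrm{Spin}_8$ and $\mathrm{Spin}_{10}$. Every other singular $X_P$ falls under (3), including the quadric cones in an odd number of variables.

The construction of [G+] allows modulations along any equivariant polynomial map from $X_P$ to a representation. Let $F[X]_k$ be the space of restrictions to $X$ of forms of degree $k$. It is an irreducible $G$-module. If the map has a nonzero component of degree $k$, its modulation group therefore contains $M(F[X]_k)$ and $N(F[Y]_k)$.

**Theorem B.** Suppose $dk\ge3$.

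1. If $x_0\in X$, $y_0\in Y$ and $\langle x_0,y_0\rangle=1$, then the groups $M(F\langle\cdot,y_0\rangle^k)$ and $N(F\langle x_0,\cdot\rangle^k)$ generate their free product $F*F$.
2. There is no locally compact group with a continuous unitary representation on $L^2(X)$ through which $M|_{F[X]_k}$, $N|_{F[Y]_k}$ and $R|_{G(F)}$ all factor by continuous homomorphisms.

Thus, when $dk\ge3$, the modulation group has no locally compact group topology for which its representation and the inclusion of the small modulation group are continuous. This answers the question of [G+, §3.5] negatively. The bound is sharp, because $(d,k)=(1,1),(1,2),(2,1)$ give the Heisenberg, Weil and minimal representations.

Theorem A(3) and Theorem B are the main new results. Theorem A(1) is due to [G+]. Theorem A(2) extends [G+, Theorem 1.3] to all cases with $d=2$ and all $F$, by a uniform proof that does not assume the existence of $\pi$. We do not treat reductive monoids, and for $d\ge3$ we determine the closure of $\Psi$ but do not give a presentation.

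**Method.** We conjugate $N(V)$ by rapidly oscillating modulations and obtain modulations of higher degree in the limit. This device is borrowed from the control theory of Schrödinger equations [DN], and the conclusion is analogous to the universality principle of [LB]. The wave packets of §3 are in the spirit of [NV].

## 2. The Fourier transform

Let $\kappa\varpi$ be the sum of the roots in the nilradical of $P$. The invariant measures on $X$ and $Y$ are homogeneous of degree $\kappa$. For a unitary character $\chi$ of $F^\times$, define Mellin transforms on $X$ and $Y$ by
$$\hat f(\chi,x)=\int f(rx)\chi(r)|r|^{\kappa/2}d^\times r,\qquad \hat g(\chi,y)=\int g(ry)\chi^{-1}(r)|r|^{\kappa/2}d^\times r .$$
Let $\gamma(s,\chi)=\int\psi(u)\chi^{-1}(u)|u|^{-s}du$ be Tate's gamma factor, and put $\gamma_P(\chi)=\prod_i\gamma(-s_i,\chi^{\ell_i})$. It has no poles at unitary $\chi$.

We use the following result of [BK], in the form given in [GHL, §§4–5]. *For suitably normalized measures there is a unitary operator $\mathcal F$ such that, for $f\in C_c^\infty(X)$ and almost all unitary $\chi$,*
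$$\widehat{\mathcal Ff}(\chi,y)=\gamma_P(\chi)\int_Xf(x)\,\chi(\langle x,y\rangle)\,|\langle x,y\rangle|^{-\kappa/2}dx. \tag{2.1}$$
The integral is the standard intertwining operator applied to $\hat f(\chi,\cdot)$, defined by meromorphic continuation.

Formula (2.1) shows that $\mathcal F$ commutes with $R$. Since $\overline{\gamma_P(\chi^{-1})}=\chi(-1)^d\gamma_P(\chi)$, it also gives the following two facts.

- The inverse $\mathcal F^{-1}$ is the Fourier transform from $Y$ to $X$, composed with $x\mapsto(-1)^dx$. So $X$ and $Y$ play symmetric roles, and $\mathcal F_X^2=R(\pm1)$. Hence $E$ is normal in $\Psi$, and $E\,R(\bar H)$ has index at most $2$.
- We have $\overline{\mathcal F\bar f}(y)=\mathcal Ff((-1)^dy)$. Hence, for even $d$, the group $\Psi$ commutes with $C$.

**Local form.** Let $x_0\in X$, $y_0\in Y$ and $a=\langle x_0,y_0\rangle\ne0$. Choose compact neighbourhoods
$$\Sigma\subset\{x\in X:\langle x,y_0\rangle=a\}\ \text{ of }x_0,\qquad \Sigma'\subset\{y\in Y:\langle x_0,y\rangle=1\}\ \text{ of }y_0/a,$$
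so small that the pairing does not vanish on $\Sigma\times\Sigma'$. Write $x=r\sigma$ and $y=r'\sigma'$ on the cones over these sets.

By (2.1), the compression $\mathcal F_0=1_{F^\times\Sigma'}\,\mathcal F\,1_{F^\times\Sigma}$ is the direct integral of contractions $A_\chi:L^2(\Sigma)\to L^2(\Sigma')$ with kernels
$$\gamma_P(\chi)\,\chi(\langle\sigma,\sigma'\rangle)\,|\langle\sigma,\sigma'\rangle|^{-\kappa/2}. \tag{2.2}$$
In particular $\mathcal F_0\neq0$. For every unitary character $\eta$, the definition of the Mellin transforms shows that
$$\eta^{-1}(r')\,\mathcal F_0\,\eta^{-1}(r)\quad\text{has fibres }A_{\chi\eta}. \tag{2.3}$$

**Lemma 2.1.** If $K\subset F^\times\Sigma$ and $K'\subset F^\times\Sigma'$ are compact, then $1_{K'}\mathcal F1_K$ is Hilbert–Schmidt.

*Proof.* The kernel of $\mathcal F_0$ is $|u|^{-\kappa/2}J(u)$ at $u=\langle x,y\rangle$, where $J$ is the distribution $\int\gamma_P(\chi)\chi(u)\,d\chi$ on $F^\times$. Move the contour to the characters $\chi|\cdot|^T$, with $T$ large and generic. Only finitely many poles are crossed, and their residues are continuous in $u$.

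For large analytic conductor $\mathfrak c(\chi)$ one has $|\gamma(s,\chi)|\asymp\mathfrak c(\chi)^{1/2-s}$ for real $s$, and $\mathfrak c(\chi^{\ell_i})\asymp\mathfrak c(\chi)$. So the shifted integral converges absolutely, and $J$ is a continuous function. ∎

**Lemma 2.2.** Let $b\in F^\times$ and $|t_n|\to\infty$. Let $\chi_n$ be unitary characters with $\chi_n(e^{z/t_n})\to\psi(bz)$ uniformly on compact sets. For fixed real $s$ and unitary $\eta$,
$$\eta(bt_n)\,\frac{\gamma(s,\chi_n\eta)}{\gamma(s,\chi_n)}\longrightarrow1 .$$
If $F$ is non-Archimedean, the left side equals $1$ for large $n$.

*Proof.* The non-Archimedean case is a standard Gauss sum argument, going back to Deligne. Fix a large lattice $\Lambda\subset F$. For large $n$, both $\chi_n$ and $\chi_n\eta$ send $e^{z/t_n}$ to $\psi(bz)$ for all $z\in\Lambda$. Their gamma factors are then integrals over $|u|=|bt_n|$. Substitute $u\mapsto ue^{z/t_n}$ and average over $z\in\Lambda$. This restricts both integrals to $u/t_n\in b+\Lambda^\perp$. On that set $\eta(u)=\eta(bt_n)$.

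In the Archimedean case we may assume $\psi(u)=e^{2\pi i\,\mathrm{tr}(u)}$. For $F=\mathbb R$, $\chi=\mathrm{sgn}^j|\cdot|^{i\tau}$ and $w=1-s-i\tau$,
$$\gamma(s,\chi)=(2\pi)^{-w}\Gamma(w)\big(e^{\pi iw/2}+(-1)^je^{-\pi iw/2}\big).$$
The hypothesis says $\tau_n\sim2\pi bt_n$, and the sign of $\tau_n$ determines which exponential dominates.

For $F=\mathbb C$ and $\chi(z)=z^A\bar z^B$ with $B=-\bar A$,
$$\gamma(s,\chi)=i^{A-B}(2\pi)^{2s+A+B-1}\,\Gamma(1-s-B)/\Gamma(s+A).$$
The hypothesis says $A_n\sim2\pi ibt_n$. The formula is symmetric in $A$ and $B$, and we interchange them when $\operatorname{Re}A<0$.

In both cases the claim follows from Stirling's estimate $\Gamma(w+w')/\Gamma(w)\sim w^{w'}$. ∎

## 3. Propagation of wave packets

Let $\mathfrak h=\mathfrak g\oplus F$ be the Lie algebra of $H$. For $x\in X$ and $y\in Y$, define $\xi_{x,y}\in\mathfrak h^*$ by $\xi_{x,y}(Z)=\langle Zx,y\rangle$.

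**Lemma 3.1.** Suppose $a=\langle x_0,y_0\rangle\ne0$. Then $\xi_{x_0,y_0}$ determines $a$ and the lines $Fx_0$ and $Fy_0$. If it vanishes on the stabilizer $\mathfrak h_y$ of some $y\in Y$, then $y\in Fy_0$.

*Proof.* The number $a$ is the value of $\xi_{x_0,y_0}$ at $(0,1)$. By the Bruhat decomposition we may conjugate $(x_0,y_0)$ to a highest and a lowest weight vector. Identify $\mathfrak g^*$ with $\mathfrak g$ by the Killing form. Then $\xi_{x_0,y_0}=(a\varpi,a)$. The two lines are the eigenspaces of $\varpi$ in $V$ and $V^*$ for the eigenvalues $(\varpi,\varpi)$ and $-(\varpi,\varpi)$. This proves the first claim.

For the second, conjugate $y$ to a lowest weight vector, and let $x$ be the highest weight vector with $\langle x,y\rangle=a$. Let $\mathfrak u^-$ be the nilradical opposite to that of $P$. By a dimension count, the forms that vanish on $\mathfrak h_y$ and take the value $a$ at $(0,1)$ make up $(a\varpi+\mathfrak u^-,a)$. This is the orbit of $\xi_{x,y}$ under $\exp\mathfrak u^-$, because $\operatorname{ad}\varpi$ is invertible on $\mathfrak u^-$. Since $\exp\mathfrak u^-$ fixes $y$, we get $\xi_{x_0,y_0}=\xi_{x',y}$ for some $x'$. Now apply the first claim. ∎

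**Convention.** For bounded sequences in a Hilbert space, $u_n\approx v_n$ means $\|u_n-v_n\|\to0$ if $F$ is Archimedean. It means **$u_n=v_n$ for all large $n$** if $F$ is non-Archimedean.

A bounded sequence $\phi_n$ in $L^2(X)$ or $L^2(Y)$ is *concentrated at $r_nx$* if $1_{r_nU}\phi_n\approx\phi_n$ for every neighbourhood $U$ of $x$. If $|t_n|\to\infty$, the sequence has *$t_n$-frequency $\xi\in\mathfrak h^*$* if
$$R(\exp(-Z/t_n))\phi_n\approx\psi(\xi(Z))\,\phi_n$$
uniformly for $Z$ in compact subsets of $\mathfrak h$. Put $c=(-1)^d\prod_i\ell_i^{\ell_i}$.

**Proposition 3.2.** Let $a=\langle x_0,y_0\rangle\neq0$. Suppose $\phi_n$ is concentrated at $x_0$ and has $t_n$-frequency $\xi=\xi_{x_0,y_0}$. Then $\mathcal F\phi_n$ is concentrated at $t_n^d\cdot c\,a^{d-1}y_0$.

*Proof.* **Step 1: the direction.** The sequence $g_n=\mathcal F\phi_n$ also has $t_n$-frequency $\xi$. Hence
$$\delta_n(y,Z)=\big|g_n(\exp(Z/t_n)y)-\psi(\xi(Z))g_n(y)\big|$$
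satisfies $\delta_n(\cdot,Z)\approx0$, uniformly for $Z$ in compact sets.

Let $y_1\in Y\setminus Fy_0$. By Lemma 3.1 there is $Z_{y_1}\in\mathfrak h_{y_1}$ with $\psi(\xi(Z_{y_1}))\ne1$. Extend it to a continuous choice of $Z_y\in\mathfrak h_y$, depending only on the line $Fy$, on a small conic neighbourhood $W$ of $y_1$.

For $Z$ in a fixed ball $B\subset\mathfrak h$, define $Z'$ by $\exp(Z'/t_n)=\exp(Z/t_n)\exp(Z_y/t_n)$. By the Campbell–Hausdorff formula, the injective map $Z\mapsto Z'$ tends uniformly to $Z\mapsto Z+Z_y$, and its Jacobian tends to $1$. Since $\exp(Z'/t_n)y=\exp(Z/t_n)y$,
$$|\psi(\xi(Z'))-\psi(\xi(Z))|\cdot|g_n(y)|\le\delta_n(y,Z)+\delta_n(y,Z').$$
For large $n$ the first factor is bounded away from zero on $W\times B$. Squaring and integrating over $W\times B$ gives $1_Wg_n\approx0$. Since $Y/F^\times$ is compact, $1_{F^\times\Sigma'}g_n\approx g_n$ for every choice of $\Sigma'$.

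**Step 2: the radius.** Fix a small $\Sigma'$ and a unitary character $\eta$. The function $\eta(\langle\sigma,\sigma'\rangle)-1$ is smooth and vanishes at $\sigma=x_0$. If $F$ is non-Archimedean, it vanishes identically once $\Sigma$ is small. If $F$ is Archimedean, a Fourier expansion in local coordinates for $\sigma'$ writes it as $\sum_j\alpha_j(\sigma)\beta_j(\sigma')$, with $|\beta_j|=1$ and $\sum_j\|\alpha_j\|_\infty=O(\operatorname{diam}\Sigma)$.

Put $\rho(\chi)=\gamma_P(\chi\eta)/\gamma_P(\chi)$. Since $\|A_\chi\|\le1$, formula (2.2) gives
$$\|A_{\chi\eta}-\rho(\chi)A_\chi\|\le\varepsilon|\rho(\chi)|. \tag{3.1}$$
Here $\varepsilon\to0$ as $\Sigma$ shrinks, and $\varepsilon=0$ for small $\Sigma$ in the non-Archimedean case.

For $Z=(0,z)$, the frequency hypothesis reads $\chi(e^{z/t_n})\hat\phi_n\approx\psi(-az)\hat\phi_n$. Average over balls in $z$ and use a diagonal argument. This gives sets $\Omega_n$ of characters such that $1_{\Omega_n}\hat\phi_n\approx\hat\phi_n$, and such that every sequence $\chi_n\in\Omega_n$ satisfies the hypothesis of Lemma 2.2 with $b=-a$. Applying that lemma to each $\chi_n^{\ell_i}$ gives
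$$\eta\big(c(at_n)^d\big)\rho(\chi)\to1\quad\text{uniformly on }\Omega_n,$$
with eventual equality in the non-Archimedean case.

We have $\eta^{-1}(r)1_{F^\times\Sigma}\phi_n\approx\phi_n$, and $\mathcal F_0\phi_n\approx g_n$ by Step 1. Combine these with (2.3) and (3.1), and let $\Sigma$ shrink. The result is
$$\eta\!\left(\frac{r'}{c(at_n)^d}\right)g_n\approx g_n\qquad\text{for every }\eta .$$

It follows that $g_n$ concentrates where $r'/(c(at_n)^d)$ is close to $1$. In the Archimedean case, integrate against $L^1$ functions of $\eta$. In the non-Archimedean case, each neighbourhood of $1$ in $F^\times$ contains the common kernel of finitely many unitary characters. Finally $y=r'\sigma'$, and $\sigma'$ concentrates at $y_0/a$ by Step 1. ∎

## 4. Density: proof of Theorem A(3)

Let $\Gamma$ be the closure of $E$ in the unitary group.

### 4.1 A limit formula

**Proposition 4.1.** Let $\lambda\in Y$ and $u(x)=\langle x,\lambda\rangle$. Let $f$ be a nonconstant polynomial over $F$, and put $p=f(u)$. For $v\in V$, as $|t|\to\infty$,
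$$M(-tp)\,N(t^{-d}v)\,M(tp)\longrightarrow M\big(c\langle v,\lambda\rangle\,u^{d-1}f'(u)^d\big)\quad\text{strongly.}$$

*Proof.* Work on the conull open set $X'$ where $uf'(u)\ne0$. Put
$$\xi(x)=\xi_{x,f'(u)\lambda},\qquad \Phi(x)=c\,u^{d-1}f'(u)^d\lambda .$$
By Lemma 3.1, $\xi(x)$ determines $Fx$ and $uf'(u)$. So the fibres of $\xi$ on $X'$ have at most $\deg f$ points.

For real $\beta\in C_c(V^*)$ put
$$B_t=M(-tp)\,\mathcal F^{-1}\beta(t^{-d}y)\,\mathcal F\,M(tp),\qquad b=\beta\circ\Phi .$$
It suffices to show that $B_t\to b$ strongly. Indeed, cutoff functions increasing to $1$ then extend the convergence to all bounded continuous $\beta$, including $\psi(\langle v,\cdot\rangle)$. Let $Q\ge0$ be a weak limit of $(B_t-b)^2$ along a sequence with $|t|\to\infty$. We show that $Q=0$.

*(i) $Q$ commutes with all bounded Borel functions of $\xi(x)$.* The unitaries
$$W_t(Z)=M(-tp)R(\exp(-Z/t))M(tp)$$
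converge strongly to $W(Z)=\psi(\xi(x)(Z))$. Also $\|[B_t,W_t(Z)]\|\to0$, because $\beta$ is continuous with compact support. So all weak limits of $B_t$ and $B_t^2$ commute with every $W(Z)$. The same is then true of $Q$.

*(ii) Given $\varepsilon>0$, each $x_0\in X'$ has a neighbourhood $U$ with $\|Q^{1/2}1_U\|\le\varepsilon$.* Otherwise there are unit vectors $f_n\in C_c^\infty(X')$, with supports shrinking to $x_0$, such that $\|Q^{1/2}f_n\|>\varepsilon$. Choose $t_n$ in our sequence so large that $\|(B_{t_n}-b)f_n\|>\varepsilon$ and $W_{t_n}(Z)f_n\approx W(Z)f_n$ uniformly on compact sets. Then $M(t_np)f_n$ is concentrated at $x_0$ and has $t_n$-frequency $\xi(x_0)$. By Proposition 3.2 its Fourier transform is concentrated at $t_n^d\Phi(x_0)$. So $(B_{t_n}-b)f_n\to0$, a contradiction.

*(iii) Conclusion.* Let $K\subset X'$ be compact. Partition $\xi(K)$ into finitely many Borel sets $O_j$, so small that each $K\cap\xi^{-1}(O_j)$ is covered by at most $\deg f$ of the neighbourhoods in (ii). By (i), the operators $Q^{1/2}1_{K\cap\xi^{-1}(O_j)}$ have mutually orthogonal ranges. Hence $\|Q^{1/2}1_K\|\le\varepsilon\deg f$. Since $\varepsilon$ and $K$ are arbitrary, $Q=0$. ∎

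### 4.2 Multiplication operators in $\Gamma$

For the rest of §4 assume $d\ge3$. Put $m=d-2$, and let $\mu$ be the group of $m$-th roots of unity in $F$. Note that $-1\in\mu$ exactly when $d$ is even. For $j=0,1$ let $\mathcal A_j=\bigoplus_{i\ge0}F[X]_{j+im}$. The algebra $\mathcal A_0$ separates the $\mu$-orbits in $X$.

**Lemma 4.2.** If $p:X\to F$ is measurable and $p(\zeta x)=\zeta p(x)$ for all $\zeta\in\mu$, then $M(p)\in\Gamma$.

*Proof.* Let $\mathcal P$ be the vector space of $f\in F[u]$ such that $M(sf(\langle\cdot,\lambda\rangle))\in\Gamma$ for all $s\in F$ and $\lambda\in Y$. It contains $u$. By Proposition 4.1 it is stable under $f\mapsto u^{d-1}(f')^d$.

If $u^k\in\mathcal P$, apply this operation to $u+su^k$ and extract the coefficient of $s$. This gives $u^{k+m}\in\mathcal P$. By irreducibility, the powers $\langle\cdot,\lambda\rangle^k$ span $F[X]_k$. Therefore $M(\mathcal A_1)\subset\Gamma$.

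Let $\overline{\mathcal A}_0$ be the closure of $\mathcal A_0$ for local convergence in measure. It is an algebra, and $M(q\lambda)\in\Gamma$ for all $q\in\overline{\mathcal A}_0$ and $\lambda\in V^*$.

The indicator function of a ball $B\subset F$ is a pointwise limit of polynomials off the boundary of $B$. This follows from Weierstrass's theorem for $\mathbb R$, Runge's theorem for $\mathbb C$, and the $p$-adic Weierstrass theorem otherwise. So $1_B\circ q\in\overline{\mathcal A}_0$ for all $q\in F[X]_m$.

The sets whose indicators lie in $\overline{\mathcal A}_0$ form a $\sigma$-algebra, which therefore contains all $\mu$-invariant Borel sets. Thus $\overline{\mathcal A}_0$ contains every $\mu$-invariant measurable function. Finally, $p$ is a finite sum $\sum q_i\lambda_i$ with $q_i$ invariant and $\lambda_i\in V^*$. ∎

Choose an additive homomorphism $j$ from the subring $\mathbb Z[\mu]\subset F$ to $\mathbb R$ with $j(1)=1$. For a Borel set $S$ whose $\mu$-translates are disjoint, put
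$$\alpha_S=\sum_{\zeta\in\mu}j(\zeta)1_{\zeta S}.$$
Apply Lemma 4.2 to $p=\sum_\zeta s\zeta1_{\zeta S}$, for $s\in F$. The characters $\psi(s\,\cdot)$ separate the points of the discrete group $\mathbb Z[\mu]$, so they are dense in its dual. Using also the symmetry between $X$ and $Y$, we get
$$e^{it\alpha_S}\in\Gamma\ \ (S\subset X),\qquad \mathcal F^{-1}e^{it\alpha_{S'}}\mathcal F\in\Gamma\ \ (S'\subset Y),\qquad t\in\mathbb R. \tag{4.1}$$

### 4.3 Hilbert–Schmidt generators

By the Lie product formulas, the bounded skew-adjoint operators $K$ with $e^{\mathbb RK}\subset\Gamma$ form a norm-closed real Lie algebra. Let $\mathfrak l$ be the subalgebra of its Hilbert–Schmidt elements, and let $\mathfrak L=\mathfrak l\oplus i\mathfrak l$.

We view $\mathfrak L$ as a closed subspace of $L^2(X\times X)$. It is stable under brackets and adjoints, and under conjugation by $\Gamma$ and $R(H)$.

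**Lemma 4.3.** $\mathfrak L\ne0$.

*Proof.* Choose compact sets $S_0\subset F^\times\Sigma$ and $S_0'\subset F^\times\Sigma'$, each with disjoint $\mu$-translates, such that $1_{S_0'}\mathcal F1_{S_0}\neq0$. Put $B=\mathcal F^{-1}\alpha_{S_0'}\mathcal F$. By Lemma 2.1 and (4.1), $[\alpha_S,B]\in\mathfrak l$ for every Borel set $S\subset S_0$.

Suppose all these commutators vanish. Then $B\alpha_{S_0}$ is a nonzero compact self-adjoint operator that commutes with every $\alpha_S$. An eigenspace with nonzero eigenvalue is finite-dimensional. It therefore contains a common eigenvector $f$ of the $\alpha_S$, and $\alpha_{S_0}f\neq0$.

Partition $S_0$ into finitely many sets of small measure. For one of them, say $S$, the eigenvalue of $\alpha_S$ on $f$ is nonzero, so $f$ is supported in $\mu S$. Since the measure of $S$ is arbitrarily small, $f=0$. This is a contradiction. ∎

If $d$ is odd, let $\tau$ be the identity of $X\times X$ and let $\mathfrak K=L^2(X\times X)$. If $d$ is even, put
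$$\tau(x,x')=(-x',-x),\qquad \mathfrak K=\{K\in L^2(X\times X):K\circ\tau=-K\}.$$
In the even case $\mathfrak K$ is the complex span of the skew-adjoint kernels that commute with $C$. So $\mathfrak L\subset\mathfrak K$ in both cases.

**Lemma 4.4.** $\mathfrak L=\mathfrak K$.

*Proof.* **$\mathfrak L$ is defined by a support condition.** Let $D\subset X\times X$ be the conull open set of linearly independent pairs. For $p\in\mathcal A_1$, conjugation by $M(p)$ multiplies kernels by $\psi(p(x)-p(x'))$.

Suppose that $(x,x'),(z,z')\in D$ satisfy $p(x)-p(x')=p(z)-p(z')$ for all $p\in\mathcal A_1$. Elements of $\mathcal A_1$ take arbitrary values at finitely many points in distinct $\mu$-orbits. Comparing coefficients, either $(z,z')=(x,x')$, or $-1\in\mu$ and $(z,z')=(-x',-x)$.

So countably many of the functions $p(x)-p(x')$ separate the $\tau$-orbits in $D$. The multipliers therefore generate the von Neumann algebra of all $\tau$-invariant bounded functions. This algebra acts on $\mathfrak K$ with multiplicity one. Hence there is a $\tau$-invariant measurable set $S$ such that
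$$\mathfrak L=\{K\in\mathfrak K:K=0\text{ off }S\}.$$
The set $S$ has positive measure by Lemma 4.3. Up to null sets it is symmetric and $H$-invariant.

**An open relation.** The group $G\times\mathbb G_m$ has a Zariski-open orbit on pairs. Indeed $G$ has one on $G/P\times G/P$, and the highest and lowest weights of $V$ are distinct. So, up to a null set, $S$ is a nonempty union of open $H$-orbits.

Write $x\sim x'$ if $(x,x')\in D$ has a neighbourhood contained in $S$ up to a null set. This relation is nonempty, open, symmetric and $H$-invariant.

**Transitivity.** Suppose $x\sim x'\sim x''$, with the three vectors pairwise independent. Let $f,g,h$ be the indicators of small neighbourhoods of them. Put $K_{f,g}=f\otimes g$ for $d$ odd, and $K_{f,g}=f\otimes g-(f\otimes g)\circ\tau$ for $d$ even. The three neighbourhoods and their negatives are disjoint, so
$$[K_{f,g},K_{g,h}]=\|g\|^2K_{f,h}.$$
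Hence $x\sim x''$.

**Connectedness.** The equivalence relation generated by $\sim$ has open classes. So the stabilizer in $H$ of the class of a highest weight vector is open. It contains $(t,\varpi(t)^{-1})$ for every $t$ in the maximal torus. Conjugating by these elements shows that it contains every root subgroup, and hence $G(F)$. There is therefore a single class.

Given $(x,x')\in D$, join $x$ to $x'$ by a $\sim$-chain. By openness, perturb the intermediate points so that all points of the chain are pairwise independent. Transitivity gives $x\sim x'$. So $S$ is conull. ∎

By Lemma 4.4, if $d$ is odd then $\Gamma$ contains $\mathrm U(W)$ for every finite-dimensional $W\subset L^2(X)$. If $d$ is even, it contains $\mathrm{SO}(W)$ for every finite-dimensional $W\subset L^2(X)^C$.

Any unitary (respectively orthogonal) operator agrees with an element of one of these groups on any given finite set of vectors. Since $\Psi$ commutes with $C$ when $d$ is even, Theorem A(3) follows. ∎

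## 5. Proof of Theorem B

Assume $dk\geq3$. Write $M_b=M(b\langle\cdot,y_0\rangle^k)$ and $N_b=N(b\langle x_0,\cdot\rangle^k)$. The argument imitates the growth of orbits under Hénon maps of the plane.

**Lemma 5.1.** Let $b\ne0$, $|r_n|\to\infty$, and let $x\in X$ satisfy $u=\langle x,y_0\rangle\ne0$. Put $r_n'=c(kb)^dr_n^{dk-1}$. Suppose $\phi_n$ is concentrated at $r_nx$ and has $r_n^k$-frequency $0$. Then $\mathcal FM_b\phi_n$ is concentrated at $r_n'\cdot u^{dk-1}y_0$ and has $(r_n')^k$-frequency $0$.

The same holds with $X$ and $Y$ exchanged and $c$ replaced by $(-1)^dc$.

*Proof.* Put $t_n=kbr_n^k$. The unitary dilate $x'\mapsto|r_n|^{\kappa/2}(M_b\phi_n)(r_nx')$ is concentrated at $x$. By Taylor's formula it has $t_n$-frequency $\xi_{x,u^{k-1}y_0}$. Apply Proposition 3.2 with $a=u^k$, and undo the dilation. This gives the concentration statement.

The sequence $\mathcal FM_b\phi_n$ has the same $t_n$-frequency. Since $|t_n/(r_n')^k|\to0$, it has $(r_n')^k$-frequency $0$. ∎

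*Proof of (1).* Take unit bump functions with supports shrinking to $x_0$, and dilate them by rapidly growing $r_n$. The result satisfies the hypotheses of Lemma 5.1 with $x=x_0$.

By that lemma, a word $N_{b_{2j}}M_{b_{2j-1}}\cdots N_{b_2}M_{b_1}$ with all $b_i\neq0$ carries this sequence to one concentrated at $c'r_n^{(dk-1)^{2j}}x_0$, where $c'\neq0$. So the word is not the identity. Every nontrivial element of $F*F$ is conjugate to such a word or to a nontrivial element of a factor, and the factors act faithfully. ∎

*Proof of (2), $F$ Archimedean.* Suppose $L$ is such a group. We may assume that its representation is faithful. We may also assume that $L$ is connected, since the three groups mapping to it are connected. By the Gleason–Yamabe theorem, $L$ has a compact normal subgroup $K$ such that $L/K$ is a Lie group.

Since $L$ is connected, it preserves each $K$-isotypic component of $L^2(X)$. The joint commutant of $M(F[X]_k)$ and $R(G(F))$ is finite-dimensional, by Mackey's imprimitivity theorem for the orbit $X/\mu_k(F)$. So there are only finitely many isotypic components.

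Thus $K$ has a faithful finite-dimensional representation, and $K$ and $L$ are Lie groups. By (1), words of length $2j$ give a continuous injection $(F^\times)^{2j}\to L$ for every $j$. This is impossible when $2j>\dim L$. ∎

*Proof of (2), $F$ non-Archimedean.* By Gleason–Yamabe, an open subgroup of $L$ has a compact normal subgroup $K$ with Lie quotient. A continuous homomorphism from a profinite group to a Lie group has open kernel. So for small $b\neq0$ the lifts of $M_b$ and $N_b$ lie in $K$, and all orbits of $g=N_bM_b$ in $L^2(X)$ are relatively compact. We show that this is false.

Let $\mathcal O$ be the ring of integers and $\mathfrak p$ its maximal ideal. Put $\Lambda_i=\mathfrak p^{-i}\mathfrak h(\mathcal O)$. Choose a compact open set $D\subset X$ containing $\mathcal O^\times x_0$ on which $|\langle x,y_0\rangle|=1$. Choose $D'\subset Y$ symmetrically.

For large $|r|$, let $\mathcal S_i(r)$ be the space of functions supported in $rD$ and fixed by the compact open group $\exp(r^{-k}\Lambda_i)$. Define $\mathcal S_i'(r)$ on $Y$ in the same way. We claim that for all large $i$, and all $|r|$ large in terms of $i$,
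$$\mathcal FM_b\,\mathcal S_i(r)\subset\mathcal S_i'(r'),\qquad r'=c(kb)^dr^{dk-1}. \tag{5.1}$$

The invariance condition holds because the multiplier $M_b$ is invariant on $rD$ under $\exp(r^{-k}\Lambda_{i_0})$ for a fixed $i_0$, and $|r'/r|\to\infty$.

The spaces $\mathcal S_i(r)$ decrease with $i$, so it suffices to prove the support condition for one $i$. Suppose it fails for every $i$. Then there are counterexamples $\phi_n\in\mathcal S_n(r_n)$ with $r_n^{-k}\Lambda_n$ shrinking to $0$. By linearity we may take $\phi_n$ to be the normalized indicator of the $\exp(r_n^{-k}\Lambda_n)$-orbit of a point $r_nx_n$. After passing to a subsequence, $x_n\to x\in D$.

Lemma 5.1 applies, and $D'$ is a neighbourhood of $u^{dk-1}y_0$. Since $\approx$ means eventual equality, $\mathcal FM_b\phi_n$ is supported in $r_n'D'$ for large $n$. This contradiction proves (5.1).

Now iterate (5.1) and its counterpart from $Y$ to $X$. For $|r|$ large and $0\ne\phi\in\mathcal S_i(r)$, the vector $g^j\phi$ is supported in $r_jD$, where $|r_j|\to\infty$. So $g^j\phi$ has constant norm and tends weakly to $0$. This orbit is not relatively compact. ∎

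## 6. The cases $d\le2$

### 6.1 Classification

The weights $\ell_i$ are the positive values of $\varpi$ on coroots, and the value $1$ always occurs. So $d\le2$ forces $\varpi$ to be minuscule. For minuscule $\varpi$, $d$ is the number of $\mathrm{SL}_2$-constituents of $\hat{\mathfrak u}$:

| $(G,\varpi)$ | $A_{n-1},\varpi_j$ | $B_n,\varpi_n$ | $C_n,\varpi_1$ | $D_n,\varpi_1$ | $D_n,\varpi_n$ | $E_6$ | $E_7$ |
|---|---|---|---|---|---|---|---|
| $\hat{\mathfrak u}$ | $\mathbb C^j\otimes\mathbb C^{n-j}$ | $S^2\mathbb C^n$ | $\mathbb C^{2n-1}$ | $\mathbb C^{2n-2}$ | $\Lambda^2\mathbb C^n$ | $\mathbb C^{16}$ | $\mathbb C^{27}$ |
| $d$ | $\min(j,n-j)$ | $\lceil n/2\rceil$ | $1$ | $2$ | $\lfloor n/2\rfloor$ | $2$ | $3$ |

If $d=1$, then $X=V\setminus\{0\}$, and (2.1) is the Mellin transform of the classical Fourier transform. So $N(V)$ is the group of translations, which gives Theorem A(1).

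The pairs $(B_n,\varpi_n)$ and $(D_{n+1},\varpi_{n+1})$ have the same cones. They also have the same $\gamma_P$, because $S^2\mathbb C^n\cong\Lambda^2\mathbb C^{n+1}$ as $\mathrm{SL}_2$-modules. So, to compute $E$ when $d=2$, we may assume that $G$ is in the table of §1.3.

### 6.2 An explicit formula for $d=2$

The Dynkin diagram of $G^+$ is obtained by attaching a simple root $\alpha$ to that of $G$. Grading by the coefficient of $\alpha$ gives
$$\mathfrak g^+=V^*\oplus(\mathfrak g\oplus F)\oplus V.$$
Normalize roots to have squared length $2$. Take a Chevalley basis with $\langle e_\beta,e_{-\beta}\rangle=1$. The highest root $\theta$ of $G^+$ occurs in $V$ and is orthogonal to $\alpha$.

Let $\mathfrak z,\mathfrak w,\mathfrak w'\subset\mathfrak g$ be the spans of the $e_\delta$ for which $((\delta,\theta),(\delta,\alpha))$ equals $(1,-1)$, $(0,-1)$ and $(1,0)$ respectively. Considering inner products of roots gives:

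- $\mathfrak z+\mathfrak w$ and $\mathfrak z+\mathfrak w'$ are abelian;
- $[\mathfrak w,\mathfrak w']\subset\mathfrak z$;
- $\mathfrak w'$ kills $e_\alpha$, and $\mathfrak w$ kills $e_{-\theta}$.

The big cells of $X$ and $Y$ have coordinates
$$x=r\exp(z+w)e_\alpha,\qquad y=r'\exp(z'+w')e_{-\theta},$$
where $r=\langle x,e_{-\alpha}\rangle$ and $r'=\langle e_\theta,y\rangle$. The three properties above give
$$\langle x,y\rangle=rr'\,q(z-z'+[w,w']),\qquad q(z)=\tfrac12\langle z^2e_\alpha,e_{-\theta}\rangle .$$

The map $\delta\mapsto\delta'=\theta-\alpha-\delta$ is a fixed-point-free involution on the roots of $\mathfrak z$, and $q=\sum_{\{\delta,\delta'\}}\pm z_\delta z_{\delta'}$. So $q$ is a split quadratic form in $2\nu=\dim\mathfrak z$ variables. By the table in §1.3, the $L_i$ have dimensions $\kappa-1$ and $\kappa-2\nu+1$. Therefore
$$\gamma_P(\chi)=\gamma(1,\omega)\gamma(\nu,\omega),\qquad\omega=\chi|\cdot|^{-\kappa/2}.$$

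Let $\zeta\in\mathfrak z$ be the variable dual to $z$ under the bilinear form $(\,,)_q$ of $q$. We use the local functional equation of a split quadratic form [RS]. As meromorphic families of tempered distributions,
$$\gamma(1,\omega)\gamma(\nu,\omega)\,\omega(q(z))\quad\text{has Fourier transform}\quad\omega^{-1}(q(\zeta))\,|q(\zeta)|^{-\nu}.$$
This is the Mellin transform in $s$ of the fact that $\psi(sq)$ has Fourier transform $|s|^{-\nu}\psi(-q/s)$.

Now let $A_\chi$ denote the fibres of $\mathcal F$ in the big-cell coordinates. Take the Fourier transform in $z$ and $z'$. By (2.1), $A_\chi$ then preserves $\zeta$. Its kernel in $(w,w')$ is $\chi^{-1}(q(\zeta))$ times a function independent of $\chi$. Thus
$$A_{\chi\eta}=A_\chi\,\eta^{-1}(q(\zeta)).$$
As in (2.3), this means $\mathcal F^{-1}\eta(r')\mathcal F=\eta(q(\zeta)/r)$ for every $\eta$. By the spectral theorem, in the variables $(r,\zeta,w)$,
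$$N(se_\theta)=\psi\big(s\,q(\zeta)/r\big). \tag{6.1}$$

### 6.3 Proof of Theorem A(2)

By (6.1), $N(se_\theta)$ commutes with $M(s'e_{-\alpha})=\psi(s'r)$.

Fix a root $\delta$ of $\mathfrak z$. The operator $M(s'e_{-\alpha-\delta})=\psi(\pm s'rz_\delta)$ translates $\zeta$ by $\pm s're_{\delta'}$. Since $q(e_{\delta'})=0$, its commutator with (6.1) is
$$\psi\big(\pm ss'(\zeta,e_{\delta'})_q\big)=R\big(\exp(\pm ss'e_{\delta'})\big).$$
Also $[e_\theta,e_{-\alpha-\delta}]=\pm e_{\delta'}$. So there is a sign $\epsilon$ such that
$$N(\epsilon v)M(\lambda)N(\epsilon v)^{-1}M(\lambda)^{-1}=R(\exp[v,\lambda]) \tag{6.2}$$
for $v\in Fe_\theta$ and $\lambda\in Fe_{-\alpha}\cup Fe_{-\alpha-\delta}$.

In each of the four cases, the Weyl group of $G$ has exactly two orbits on ordered pairs of distinct weights of $V$. They are represented by $(\theta,\alpha)$ and $(\theta,\alpha+\delta)$. Conjugating by $G(F)$ gives (6.2) for all $v\in Fe_\beta\subset V$ and $\lambda\in Fe_{-\beta'}\subset V^*$ with $\beta\ne\beta'$.

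Send the root element $\exp(se_\beta)$ of $G^+$ to $N(\epsilon se_\beta)$, $R(\exp se_\beta)$ or $M(se_\beta)$, according as $\beta$ has degree $1$, $0$ or $-1$. These operators are additive in $s$. They satisfy Chevalley's commutator relations, by (6.2), the commutativity of $M(V^*)$ and of $N(V)$, and $G(F)$-equivariance.

By Steinberg's theorem [St, §6], $G^+(F)$ is presented by these relations together with the multiplicativity of the elements $h_\beta(s)$. All roots are conjugate, so it suffices to check multiplicativity for one root. For a root of $G$ it holds because $R$ is a representation of $G(F)$.

We obtain a homomorphism $\pi:G^+(F)\to\mathrm U(L^2(X))$. It is continuous on the big cell, hence continuous. It is irreducible because $M(V^*)$ generates $L^\infty(X)$ and $G(F)$ is transitive on $X$. Its image is $E$, because the two opposite unipotent radicals generate $G^+(F)$.

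It remains to bound the index of $E$. Take a central cocharacter $z$ of the Levi subgroup of $G^+$ that acts on $V$ by $s\mapsto s^j$, with $j\geq1$. The operator $\pi(z(s))R(s^j)^{-1}$ commutes with $M(V^*)$, $R(G(F))$ and $C$, so it equals $\pm1$.

Hence $E$ contains the dilations $R(s^{2j})$ as well as $R(G(F))$. These generate a subgroup of finite index in $R(\bar H)$. Since $[\Psi:E\,R(\bar H)]\le2$, the group $E$ has finite index in $\Psi$. ∎
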